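\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[hmargin=32mm,vmargin=36mm]{geometry}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{tw}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{twa}{Theorem A}
\newtheorem*{twb}{Theorem B}
\newtheorem*{twc}{Theorem C}
\newtheorem*{twd}{Theorem D}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\eg}{\underline{E}G}
\newcommand{\eeg}{\underline{\underline{E}}G}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\fin}{\mathcal{FIN}}
\newcommand{\vcy}{\mathcal{VCY}}
\newcommand{\Min}{\operatorname{Min}}

\begin{document}

\title[Virtually cyclic dimension of systolic groups]{A short proof of the bound on the virtually cyclic dimension of systolic groups}
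\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osajda and Prytu{\l}a showed that a group acting properly on a $d$--dimensional systolic complex has a classifying space for virtually cyclic subgroups of dimension $d+1$, and of dimension $d$ when $d\geqslant 4$. We give a short proof which uses no axes, flats, minimal displacement sets or filling invariants. Its geometric part is one application of the Brouwer fixed point theorem to a triangular prism. The same argument yields their descriptions of centralisers and of minimal displacement sets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{family} of subgroups of a group $G$ is a non-empty collection $\mathcal F$ that contains all subgroups and all conjugates of its members. A \emph{model for the classifying space} $E_{\mathcal F}G$ is a $G$--CW--complex in which every member of $\mathcal F$ has a contractible fixed point set and no other subgroup fixes a point. For the families $\fin$ of finite subgroups and $\vcy$ of virtually cyclic subgroups one writes $\eg$ and $\eeg$. The second space enters the Farrell--Jones conjecture, and for computations one wants models of small dimension. These were found for hyperbolic groups in \cite{JPL} and for $\mathrm{CAT}(0)$ groups in \cite{Lu}.\medskip

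Systolic complexes, which go back to Chepoi \cite{Ch}, Januszkiewicz--\'Swi\k{a}tkowski \cite{JS1} and Haglund \cite{Ha}, are simplicial counterparts of $\mathrm{CAT}(0)$ spaces. Low-dimensional models for $\eeg$ for groups acting on them were constructed by D.~Osajda and T.~Prytu{\l}a \cite{OP}. The purpose of this article is to give a much shorter proof of their main theorem, which is Theorem C below.

Every full subcomplex of a systolic complex is aspherical. From this fact we obtain directly the following description of groups that commensurate a cyclic subgroup.

\begin{twa}[Corollary~\ref{cor:tree}]
Let a finitely generated group $K$ act properly on a locally finite systolic complex, and suppose that $K$ commensurates an infinite cyclic subgroup $H\subseteq K$. Then $K$ acts on a tree with all stabilisers commensurable with $H$.
\end{twa}

Theorem A is implicit in \cite[Section 5]{OP}; what is new here is its proof. When $H$ is central, that proof gives the following statement, which was conjectured by D.~Wise and established in \cite[Theorem B]{OP}.

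\begin{twb}[Corollary~\ref{cor:centraliser}]
If $h$ is an element of infinite order in a systolic group, then its centraliser has a finite-index subgroup $F_n\times\mathbb Z$, with $F_n$ free of rank $n\geqslant 0$.
\end{twb}

Theorem A, together with the general constructions of L\"uck and Weiermann \cite{LW} and the model for $\eg$ of Chepoi and Osajda \cite{CO}, gives the main result \cite[Theorem C]{OP}. We do not need the local finiteness to be uniform.

\begin{twc}[Theorem~\ref{tw:main}]
If a group $G$ acts properly on a locally finite systolic complex of dimension $d$, then $\eeg$ has a model of dimension $d+1$ when $d\leqslant 3$, and of dimension $d$ when $d\geqslant 4$.
\end{twc}

The route to Theorem A in \cite{OP} has three stages. First, the minimal displacement set of a suitable element of $H$ is shown to be quasi-isometric to the product of a line and a graph of axes. This rests on T.~Elsner's work on axes and flat surfaces, and on a series of metric estimates. Second, the filling radius theory of \cite{JS2} and Manning's bottleneck criterion \cite{Ma} are used to show that the graph of axes is a quasi-tree. Third, translation lengths are used to find a normal cyclic subgroup, so that the quotient acts on the graph of axes.

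We bypass these stages by working with the coset graph $K/H$. Take a triangle of paths in this graph, lift it to a loop in the complex, and fill the loop with a disc. Some element of $H$ moves the disc far away while preserving every coset that the loop visits. The disc and its translate are then the bases of a triangular prism. By asphericity and Brouwer's theorem, some simplex meets all three lateral faces. So the three sides of the triangle come close together, and this forces $K/H$ to be a quasi-tree. As in \cite{OP}, the step from a quasi-tree to a tree is the Stallings--Dunwoody theory, which we quote in the form given in \cite{KM}.

The structure of minimal displacement sets \cite[Theorem A]{OP} is therefore not needed for Theorem C. It also follows quickly from the prism argument.

\begin{twd}[Theorem~\ref{tw:min}]
For every hyperbolic isometry $h$ of a locally finite systolic complex there is a tree $T$ such that $\Min(h)$ is quasi-isometric to $T\times\mathbb R$.
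\end{twd}

Several ideas below come from earlier work. Januszkiewicz and \'Swi\k{a}tkowski turn a loop into a sphere by moving it along an unbounded factor of a product \cite[Proposition 7.2]{JS2}, and \cite{OP} applies their result once the product decomposition is known. Our point is that a single group element can move the loop, so that no decomposition is required. Lemma~\ref{lem:prism} is a version of the two-dimensional quasi-Helly property of systolic complexes (see \cite[Appendix]{Os} and \cite{Sw}), proved by the usual Sperner--Brouwer argument. Lemma~\ref{lem:narrow} is a known variant of Manning's criterion, and the tree in its proof is the layering tree of \cite{CD}. For groups of cohomological dimension two, the analogue of Theorem A is due to P.~Kropholler \cite[Theorem C]{Kr}.\medskip

\noindent\textbf{Organisation.} Section~\ref{sec:prelim} lists the general facts that we use. Section~\ref{sec:prism} contains the geometric argument and the proof of Theorem A. Theorems C and B are deduced in Section~\ref{sec:main}. Section~\ref{sec:min}, on which nothing else depends, proves Theorem D. We do not revisit the results of \cite{OP} on virtually abelian stabilisers and on small cancellation.

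\section{Preliminaries}\label{sec:prelim}

\subsection{Classifying spaces for families}

Let $\gd_{\mathcal F}G$ denote the least dimension of a model for $E_{\mathcal F}G$. Taking products with cubes gives models of all larger dimensions. For a subgroup $K\subseteq G$, the symbol $\gd_{\mathcal F}K$ refers to the family of those members of $\mathcal F$ that lie in $K$.

Two subgroups are \emph{commensurable} if their intersection has finite index in both. For an infinite cyclic subgroup $H\subseteq G$, the \emph{commensurator} $N_G[H]$ consists of all $g\in G$ such that $gHg^{-1}$ is commensurable with $H$. Let $\mathcal G[H]$ be the family of subgroups of $N_G[H]$ that are finite or commensurable with $H$. All its members are virtually cyclic.

\begin{tw}[{\cite[Theorem 2.3, Remark 2.5 and Proposition 5.1]{LW}}]\label{tw:LW}
Let $G$ be a group.
\begin{enumerate}
\item Suppose that $\gd_{\fin}G\leqslant n$, and that every infinite cyclic subgroup $H\subseteq G$ satisfies $\gd_{\fin}N_G[H]\leqslant n-1$ and $\gd_{\mathcal G[H]}N_G[H]\leqslant n$. Then $\gd_{\vcy}G\leqslant n$.
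\item If $\mathcal F\subseteq\mathcal G$ are families and $\gd_{\mathcal F}V\leqslant k$ for all $V\in\mathcal G$, then $\gd_{\mathcal F}G\leqslant \gd_{\mathcal G}G+k$.
\end{enumerate}
\end{tw}

We also need a special case of \cite[Theorem 4.3]{LW}, whose proof we recall.

\begin{lem}\label{lem:telescope}
Let a group $N$ be the union of subgroups $K_1\subseteq K_2\subseteq\cdots$, and let $\mathcal G$ be a family of finitely generated subgroups of $N$. If $\gd_{\mathcal G}K_i\leqslant n$ for all $i$, then $\gd_{\mathcal G}N\leqslant n+1$.
\end{lem}

\begin{proof}
Let $T_i$ be an $n$--dimensional model for $E_{\mathcal G}K_i$. The universal property of classifying spaces gives cellular $K_i$--maps $T_i\to T_{i+1}$. The mapping telescope $E$ of the induced maps $N\times_{K_i}T_i\to N\times_{K_{i+1}}T_{i+1}$ has dimension $n+1$ and stabilisers in $\mathcal G$.

Let $V\in\mathcal G$. The set $(N\times_{K_i}T_i)^V$ has one contractible component for each $V$--fixed coset $gK_i$. It is non-empty for large $i$, because $V$ is finitely generated. Any finitely many cosets lie in a common $K_m$, so every compact subset of $E^V$ can be pushed along the telescope into a single contractible component. Hence $E^V$ is contractible.
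\end{proof}

\subsection{Systolic complexes}

Throughout, $X$ is a finite dimensional, locally finite simplicial complex. A complex is \emph{$6$--large} if it is flag and all its embedded cycles of length $4$ or $5$ have diagonals. It is \emph{systolic} if it is connected and simply connected, and the links of all simplices are $6$--large. A subcomplex is \emph{full} if it contains every simplex of $X$ spanned by its vertices. We write $d_X$ for the edge-path distance between vertices, and for the least distance between the vertices of two subcomplexes.

Groups act by simplicial automorphisms. An action is \emph{proper} if vertex stabilisers are finite, and a group is \emph{systolic} if it acts properly and cocompactly on a systolic complex. If $G$ acts properly on a connected complex $X$, then $G$ is countable, and
\begin{equation}\label{eq:proper}
\{g\in G\mid d_X(F,gF)\leqslant 1\}\ \text{ is finite for every finite subcomplex }F\subseteq X.
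\end{equation}

The proof of Theorem C uses only the following two facts about systolic complexes.

\begin{lem}[\cite{JS1}]\label{lem:aspherical}
If $Y$ is a full subcomplex of a systolic complex $X$, then every continuous map $S^2\to Y$ extends to a map of the $3$--ball into $Y$.
\end{lem}

\begin{proof}
Links in $Y$ are full subcomplexes of links in $X$, so they are $6$--large. The universal cover of each component of $Y$ is thus systolic, and finite dimensional systolic complexes are contractible \cite[Theorem 4.1(1)]{JS1}.
\end{proof}

\begin{tw}[{\cite[Theorem E]{CO}}]\label{tw:CO}
If $G$ acts properly on a systolic complex $X$, then the barycentric subdivision of $X$ is a model for $\eg$.
\end{tw}

\subsection{Quasi-trees}

A \emph{quasi-tree} is a connected graph that is quasi-isometric to a tree.

\begin{de}
A \emph{triangle} in a connected graph $\Gamma$ is a closed edge path written as a concatenation $\alpha_1\alpha_2\alpha_3$ of three arbitrary paths. The graph $\Gamma$ is \emph{$R$--narrow} if every triangle has vertices $v_i\in\alpha_i$, for $i=1,2,3$, at pairwise distance at most $R$.
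\end{de}

If one side of a triangle is a single vertex, this vertex lies on all three sides. So it is enough to test triangles in which every side contains an edge.

\begin{lem}\label{lem:narrow}
An $R$--narrow graph $\Gamma$ is a quasi-tree.
\end{lem}

\begin{proof}
Fix a vertex $o$ and call $d_\Gamma(o,v)$ the \emph{level} of $v$. Declare two vertices of the same level $n$ equivalent if they are joined by a path all of whose vertices have level at least $n$. Let $T$ be the graph of equivalence classes, two distinct classes being adjacent if they contain adjacent vertices. Edges of $T$ join consecutive levels. If $v$ and $w$ are equivalent and have level $n\geqslant1$, then all their neighbours of level $n-1$ are equivalent. Thus each class other than $\{o\}$ has exactly one neighbour of lower level, and $T$ is a tree.

Let $v,w$ be equivalent vertices of level $n$. Form a triangle from geodesics $[o,v]$, $[w,o]$ and a path $\alpha$ from $v$ to $w$ that stays at levels at least $n$. There are $a\in[o,v]$, $b\in[w,o]$ and $c\in\alpha$ at pairwise distance at most $R$. The levels of $a$ and $b$ are then at least $n-R$, so
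\[
d_\Gamma(v,w)\leqslant d_\Gamma(v,a)+d_\Gamma(a,b)+d_\Gamma(b,w)\leqslant 3R.
\]
Since the classes have bounded diameter, the quotient map $\Gamma\to T$ is a quasi-isometry.
\end{proof}

A finitely generated group that is quasi-isometric to a tree acts properly and cocompactly on a tree, and so is virtually free. This classical fact has the following locally compact form.

\begin{tw}[{\cite[Theorem 3.28]{KM}; see also \cite[Theorem 4.A.1]{Co}}]\label{tw:KM}
Let a totally disconnected locally compact group act on a locally finite quasi-tree, transitively on vertices and with compact open vertex stabilisers. Then it acts on a tree, without inversions and with compact open vertex and edge stabilisers.
\end{tw}

\section{Prisms and coset graphs}\label{sec:prism}

In this section we prove Theorem A. We begin with a lemma about maps of a triangular prism.

\begin{lem}\label{lem:prism}
Let $X$ be a systolic complex and let $f\colon\partial(\Delta^2\times[0,1])\to X$ be continuous. Suppose that $f$ sends the three lateral faces into subcomplexes $A_1,A_2,A_3$, and sends the bottom and the top into subcomplexes $D$ and $D'$ with $d_X(D,D')\geqslant 2$. Then some simplex of $X$ has a vertex in each of $A_1,A_2,A_3$.
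\end{lem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[black!12] (210:3)--(210:1)--(90:1)--(330:1)--(330:3)--cycle;
\draw[thick] (90:3)--(210:3)--(330:3)--cycle;
\draw[thick] (90:3)--(90:1);
\draw[thick] (210:3)--(210:1)--(90:1)--(330:1)--(330:3);
\draw[dashed] (210:1)--(330:1);
\fill (90:3) circle (2.5pt);
\fill (210:3) circle (2.5pt);
\fill (330:3) circle (2.5pt);
\fill (90:1) circle (2.5pt);
\node at (150:1) {$A_1$};
\node at (30:1) {$A_2$};
\node at (270:1) {$A_3$};
\node at (0,0) {$D'$};
\node at (30:2.2) {$D$};
\end{tikzpicture}
\caption{The boundary of a prism, with the bottom drawn as the outer region. Erasing the dashed edge leaves a tetrahedron.}\label{fig:prism}
\end{figure}

\begin{proof}
Regard the top and the third lateral face as one face (Figure~\ref{fig:prism}). This identifies the domain of $f$ with the boundary of the standard simplex $\Delta^3$, with barycentric coordinates $y_0,\dots,y_3$, so that the face $\{y_i=0\}$ is mapped into $B_i$, where
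\[
B_0=D,\qquad B_1=A_1,\qquad B_2=A_2,\qquad B_3=A_3\cup D'.
\]
By Lemma~\ref{lem:aspherical}, $f$ extends to a map of $\Delta^3$ into the full subcomplex spanned by $B_0\cup\dots\cup B_3$.

For $y\in\Delta^3$ let $t_i(y)$ be the sum of the barycentric coordinates of $f(y)$ at the vertices of $B_i$. The functions $t_i$ are continuous, their sum $t$ is at least $1$, and $t_i=1$ on the face $\{y_i=0\}$. By Brouwer's theorem the map $(t_0/t,\dots,t_3/t)\colon\Delta^3\to\Delta^3$ has a fixed point $y$. If $t_i(y)=0$ then $y_i=0$, which gives $t_i(y)=1$, a contradiction. So all $t_i(y)$ are positive, and the smallest simplex containing $f(y)$ has a vertex in every $B_i$. Having a vertex in $D$, it has none in $D'$. Hence it has one in $A_3$.
\end{proof}

Let $K$ be a group with a finite symmetric generating set $S$, and let $H$ be a subgroup. The \emph{coset graph} $\Gamma$ has vertex set $K/H$, and distinct cosets $kH$ and $ksH$ are adjacent for all $k\in K$ and $s\in S$. It is connected, and $K$ acts transitively on its vertices.

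\begin{prop}\label{prop:coset}
Let $K$ act properly on a systolic complex $X$. Suppose that $H=\langle h\rangle$ is infinite cyclic, that $N_K[H]=K$, and that $h\in S$. Then the coset graph $\Gamma$ is a locally finite quasi-tree.
\end{prop}

\begin{proof}
For every $s\in S$ choose a non-trivial element $z_s\in H\cap sHs^{-1}$. It fixes the cosets $H$ and $sH$, so the $H$--orbit of $sH$ is finite. The neighbours of the vertex $H$ lie in these orbits, hence $\Gamma$ is locally finite. By Lemma~\ref{lem:narrow} it remains to show that $\Gamma$ is $R$--narrow for some $R$.\smallskip

\emph{Rectangles.} Let $C$ be the Cayley graph with vertex set $K$ and one directed edge $ke_s$ from $k$ to $ks$ for each $k\in K$ and $s\in S$. Since $K$ acts freely on $C$, there is a continuous $K$--equivariant map $\varphi\colon C\to X$. The edges $ke_h$ form disjoint lines, one for each coset of $H$; call these lines \emph{vertical}. Suppose that $z\in K$ preserves the vertical lines through both ends of an edge $e$. Then we let $\square(e,z)$ be the loop formed by $e$, by $ze$, and by the two vertical segments that join the ends of $e$ to their images under $z$.

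As $X$ is simply connected, there is a finite subcomplex $F\subseteq X$ in which the finitely many loops $\varphi(\square(e_s,z_s))$ are null-homotopic. For an edge $e=ke_s$ put $Z_e=k\langle z_s\rangle k^{-1}$. Then
\begin{equation}\label{eq:rectangle}
\varphi(\square(e,z))\ \text{ is null-homotopic in the subcomplex } kHF\ \text{ for every } z\in Z_e.
\end{equation}
Indeed, by equivariance we may take $k=1$, and $\square(e_s,z_s^m)$ bounds a stack of $|m|$ translates of $\square(e_s,z_s)$ by powers of $z_s\in H$.

By \eqref{eq:proper} there is $R$ such that every $k\in K$ with $d_X(F,kF)\leqslant 1$ has word length at most $R$. We show that $\Gamma$ is $R$--narrow.\smallskip

\emph{The prism.} Let $\alpha_1\alpha_2\alpha_3$ be a triangle in $\Gamma$ in which every side contains an edge. Lift each of its edges to an edge of $C$, and join consecutive lifts by vertical segments. This gives a closed path $\beta=\beta_1\beta_2\beta_3$ in $C$ such that $kH\in\alpha_i$ for every vertex $k$ of $\beta_i$. Let $D$ be a finite subcomplex of $X$ in which $\varphi(\beta)$ is null-homotopic.

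Every group $Z_e$ is commensurable with $H$, so the intersection of the $Z_e$ over the finitely many edges $e$ of $\beta$ is infinite. By \eqref{eq:proper} it contains an element $z$ with $d_X(D,zD)\geqslant 2$. The rectangles $\square(e,z)$ of consecutive edges of $\beta$ share a vertical side. The null-homotopies \eqref{eq:rectangle} therefore fit together to form a cylinder from $\varphi(\beta)$ to $z\varphi(\beta)$, whose part over $\beta_i$ lies in
\[
A_i=\bigcup_{kH\in\alpha_i}kHF.
\]
Cap the two ends of the cylinder with discs in $D$ and in $zD$. By Lemma~\ref{lem:prism} there are elements $k_1,k_2,k_3\in K$ with $k_iH\in\alpha_i$ such that one simplex has a vertex in each $k_iF$. Thus $d_X(F,k_i^{-1}k_jF)\leqslant 1$, and so $d_\Gamma(k_iH,k_jH)\leqslant R$ for all $i,j$.
\end{proof}

\begin{cor}\label{cor:tree}
Let a finitely generated group $K$ act properly on a systolic complex, and let $H\subseteq K$ be an infinite cyclic subgroup with $N_K[H]=K$. Then $K$ acts on a tree, without inversions and with vertex and edge stabilisers commensurable with $H$.
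\end{cor}

\begin{proof}
Let $\Gamma$ be the locally finite quasi-tree of Proposition~\ref{prop:coset}. With the topology of pointwise convergence, $\mathrm{Aut}(\Gamma)$ is totally disconnected and locally compact, and its vertex stabilisers are compact and open. Let $T$ be the $\mathrm{Aut}(\Gamma)$--tree given by Theorem~\ref{tw:KM}, and let $K$ act on $T$ through $K\to\mathrm{Aut}(\Gamma)$. Any two compact open subgroups of $\mathrm{Aut}(\Gamma)$ are commensurable, and so are their preimages in $K$. These preimages include $H$ and the $K$--stabilisers of all vertices and edges of $T$.
\end{proof}

\section{Classifying spaces and centralisers}\label{sec:main}

\subsection{Virtually cyclic stabilisers}

We now pass from trees to classifying spaces. This step follows the scheme of \cite{LW} and \cite{Lu}, as does \cite{OP}.

\begin{tw}\label{tw:main}
Let $G$ act properly on a systolic complex $X$ of dimension $d$. Then $\gd_{\vcy}G\leqslant d+1$. If $d\geqslant 4$, then $\gd_{\vcy}G\leqslant d$.
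\end{tw}

\begin{lem}\label{lem:commensurator}
For $G$ as above and every infinite cyclic subgroup $H\subseteq G$ we have
\[
\gd_{\mathcal G[H]}N_G[H]\leqslant 2\qquad\text{and}\qquad \gd_{\fin}N_G[H]\leqslant 3.
\]
\end{lem}

\begin{proof}
The countable group $N_G[H]$ is an ascending union of finitely generated subgroups $K_i$ containing $H$. Let $T_i$ be the $K_i$--tree of Corollary~\ref{cor:tree}. Its stabilisers belong to $\mathcal G[H]$. Conversely, a subgroup of $K_i$ that belongs to $\mathcal G[H]$ has finite orbits in $T_i$. It therefore fixes a point, and its fixed point set is a subtree. Thus $T_i$ is a model for $E_{\mathcal G[H]}K_i$, and Lemma~\ref{lem:telescope} gives the first inequality.

Every $V\in\mathcal G[H]$ is virtually cyclic, so it acts properly on a point or on a line, and $\gd_{\fin}V\leqslant 1$. The second inequality now follows from Theorem~\ref{tw:LW}(2).
\end{proof}

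\begin{proof}[Proof of Theorem~\ref{tw:main}]
If $d=0$ then $G$ is finite and a point is a model for $\eeg$. Let $d\geqslant 1$. By Theorem~\ref{tw:CO} we have $\gd_{\fin}G\leqslant d$ and $\gd_{\fin}N_G[H]\leqslant d$ for every infinite cyclic $H$. By Lemma~\ref{lem:commensurator} we have $\gd_{\mathcal G[H]}N_G[H]\leqslant 2\leqslant d+1$. So Theorem~\ref{tw:LW}(1) applies with $n=d+1$. If $d\geqslant4$, then Lemma~\ref{lem:commensurator} also gives $\gd_{\fin}N_G[H]\leqslant 3\leqslant d-1$, and Theorem~\ref{tw:LW}(1) applies with $n=d$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:commensurator} uses only that $X$ is locally finite and simply connected, and that it satisfies the conclusion of Lemma~\ref{lem:aspherical}. Hence $\gd_{\vcy}G\leqslant\max\{\gd_{\fin}G,4\}$ for every group $G$ acting properly on such a complex. This includes the SimpHAtic groups of \cite{Os}.
\end{rem}

\subsection{Centralisers}

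\begin{cor}\label{cor:centraliser}
Let $G$ be a systolic group and let $h\in G$ have infinite order. Then the centraliser $C_G(h)$ has a finite-index subgroup isomorphic to $F_n\times\mathbb Z$ for some $n\geqslant 0$.
\end{cor}

\begin{proof}
As observed in \cite{OP}, the group $K=C_G(h)$ is finitely generated, because $G$ is biautomatic \cite[Theorem 13.1]{JS1} and centralisers of elements in biautomatic groups are biautomatic \cite[Proposition 4.3]{GS}. The coset graph of $\langle h\rangle$ in $K$ is a Cayley graph of $K/\langle h\rangle$. By Proposition~\ref{prop:coset} it is a quasi-tree, so $K/\langle h\rangle$ has a free subgroup $F_n$ of finite index. Its preimage in $K$ is a central extension of $F_n$ by $\mathbb Z$, and such an extension splits.
\end{proof}

\section{The minimal displacement set}\label{sec:min}

In this section we apply Lemma~\ref{lem:prism} once more to prove Theorem D. An automorphism $h$ of a systolic complex $X$ is a \emph{hyperbolic isometry} if it stabilises no simplex. Let $L$ be the minimum of $d_X(x,hx)$ over all vertices $x$, and let $\Min(h)$ be the full subcomplex spanned by the vertices that attain it.

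We use three further facts. Balls $B_r(x)$ in $X$ are contractible \cite[Section 7]{JS1}. The $1$--skeleton of $\Min(h)$ is isometrically embedded in that of $X$ \cite[Propositions 3.3 and 3.4]{El}. Some power of $h$ acts on a bi-infinite geodesic by a non-trivial translation \cite[Proposition 3.1 and Theorem 3.5]{El}. By the last fact, the number $\tau=\lim_{n\to\infty} d_X(x,h^nx)/n$, which does not depend on $x$, is positive. By subadditivity,
\begin{equation}\label{eq:tau}
d_X(x,h^nx)\geqslant |n|\tau\qquad\text{for all vertices $x$ and all $n\in\mathbb Z$.}
\end{equation}

\begin{tw}\label{tw:min}
If $h$ is a hyperbolic isometry of a systolic complex $X$, then $\Min(h)$ is quasi-isometric to $T\times\mathbb R$ for some tree $T$.
\end{tw}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the $\langle h\rangle$--orbits $\bar x$ of vertices $x\in\Min(h)$, two distinct orbits being adjacent if they contain adjacent vertices. As $\Min(h)$ is isometrically embedded, $d_\Gamma(\bar x,\bar y)=\min_n d_X(x,h^ny)$. We show that $\Gamma$ is a quasi-tree and that $\Min(h)$ is quasi-isometric to $\Gamma\times\mathbb R$.\smallskip

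\emph{The quasi-tree.} A triangle $\alpha_1\alpha_2\alpha_3$ in $\Gamma$ lifts to a path in $\Min(h)$ from a vertex $x$ to some $h^mx$. Prolong its third side back to $x$ by translates of a geodesic from $x$ to $hx$ in $\Min(h)$. We get a closed path $\beta=\beta_1\beta_2\beta_3$ in $\Min(h)$ such that every vertex of $\beta_i$ is within distance $L$ of an orbit lying on $\alpha_i$. Let $D$ be a finite subcomplex in which $\beta$ is null-homotopic. By \eqref{eq:tau} there is $n\geqslant1$ with $d_X(D,h^nD)\geqslant2$.

Join each vertex $y$ of $\beta$ to $hy$ by a geodesic. For an edge $e=yy'$ of $\beta$, the rectangle formed by $e$, $he$ and the two chosen geodesics lies in $B_{L+1}(y)$, so it bounds a disc there. These discs and their translates by $h,\dots,h^{n-1}$ form a cylinder from $\beta$ to $h^n\beta$. Its part over $\beta_i$ lies in the union $A_i$ of the balls $B_{2L+1}(v)$ with $\bar v\in\alpha_i$. Cap the cylinder in $D$ and $h^nD$. Lemma~\ref{lem:prism} gives a simplex meeting all three $A_i$. Hence $\Gamma$ is $(4L+3)$--narrow, and it is a quasi-tree by Lemma~\ref{lem:narrow}.\smallskip

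\emph{The splitting.} Fix a vertex $o$ and consider the Busemann-type function
\[
b(x)=\inf_{n\in\mathbb Z}\big(d_X(x,h^no)+n\tau\big).
\]
It is finite by \eqref{eq:tau}, it is $1$--Lipschitz, and $b(hx)=b(x)+\tau$. So the map $x\mapsto(\bar x,b(x))$ from the vertices of $\Min(h)$ to $\Gamma^{(0)}\times\mathbb R$ is Lipschitz and has $\tau$--dense image.

For the lower bound, let $x,y$ be vertices of $\Min(h)$, put $\delta=d_\Gamma(\bar x,\bar y)$, and choose $n$ with $d_X(x,h^ny)=\delta$. Then $|n|\tau=|b(h^ny)-b(y)|\leqslant\delta+|b(x)-b(y)|$, and therefore
\[
d_X(x,y)\leqslant\delta+|n|L\leqslant\delta+\frac{L}{\tau}\big(\delta+|b(x)-b(y)|\big).
\]
Thus the map is a quasi-isometry.
\end{proof}

\end{document}
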